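\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{inttheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\def\KK{\mathbb{K}}

\title{Generic $N$-Koszul algebras and the Golod--Shafarevich bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\ge3$ and all sufficiently large $n$, we show that the generic algebra with $n$ generators and $r<n^N$ relations of weight $N$ is $N$-Koszul if and only if $r\le (N-1)^{N-1}n^N/N^N$. Throughout this range, the Golod--Shafarevich bound for the Hilbert series is attained over every field. This follows from an existence theorem for algebras of global dimension two with relations of several prescribed weights. The proof tests the Koszul complex on a single module, which is built before the relations are chosen.
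\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Berger \cite{Berger01} extended Priddy's notion of a Koszul algebra \cite{Priddy70} to algebras $A=T(V)/(R)$ with $R\subset V^{\otimes N}$. Once such an algebra is known to be $N$-Koszul, its homotopy theory can be read from its presentation. He and Lu \cite{HeLu05} computed the higher operations on its Yoneda algebra. Dotsenko and Vallette \cite{DV13} presented that algebra by generators and relations, and interpreted the Koszul complex and the minimal model of $A$ through a single twisting morphism.

It is natural to ask when this theory applies to a typical presentation. For $N=2$ the answer is classical: the generic algebra with $n$ generators and $r$ relations is Koszul exactly when $r\le n^2/4$ or $r\ge 3n^2/4$, see \cite[Chapter~6]{PP05}. In the first range it has global dimension two. For $N\ge3$, the case of one relation is treated in \cite{Berger09}, but to the best of our knowledge the general answer was not known.

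\medskip

The question is tied to an older one. Consider an algebra with $n$ generators of weight one and $r_k$ relations of weight $k$, for $2\le k\le N$, and put
$$
p(t)=1-nt+r_2t^2+\cdots+r_Nt^N .
$$
When $1/p(t)$ has non-negative coefficients, it bounds the Hilbert series of the algebra from below, by the theorem of Golod and Shafarevich \cite{GS64}. Relations that attain this bound are called \emph{strongly free}. They are the noncommutative counterpart of regular sequences. Anick \cite{Anick82,Anick87} studied which weights they can have, as part of the problem of finding the Hilbert series of generic algebras; see \cite[Section~3]{FL17} for a survey.

A necessary condition for their existence is that $p$ has a positive root. For $r$ relations of the same weight $N$, this condition reads
$$
r\le\rho(n,N):=\frac{(N-1)^{N-1}}{N^N}\,n^N .
$$
The known way to produce strongly free relations in this generality is to take monomials without overlaps, or polynomials with such leading terms. For example, one splits the generators into two groups, spanning $X$ and $Y$, and takes $R=X^{\otimes(N-1)}\otimes Y$. This gives $\lfloor\rho(n,N)\rfloor$ relations when $N=2$ or when $N$ divides $n$. Otherwise it falls short by an amount of order $n^{N-2}$. Sets of words without overlaps are also studied in coding theory, where the bound $\rho(n,N)$ is due to Levenshtein \cite{Lev70}. Blackburn \cite{Blackburn15} proved that for $N=3$ no such set is larger than the best one of the form above. So the gap cannot be closed by a better choice of leading terms.

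\medskip

We show that, when there are many generators, the necessary condition is nevertheless sufficient.

\begin{inttheorem}[\ref{thm:main}]
Let $N\ge3$, $n\ge N^{2N^2}$ and $0<r<n^N$. The following are equivalent.
\begin{enumerate}
\item We have $r\le\rho(n,N)$.
\item Over every field, there is an algebra of global dimension two with $n$ generators and $r$ linearly independent relations of weight $N$.
\item The generic algebra of this type has the Hilbert series $(1-nt+rt^N)^{-1}$.
\item The generic algebra of this type is $N$-Koszul.
\end{enumerate}
\end{inttheorem}

The existence statement holds for relations of several weights, the setting to which Dotsenko and Vallette proposed to extend higher Koszul duality.

\begin{inttheorem}[\ref{thm:existence}]
Suppose that $p(1/\lambda)\le0$ for a positive rational number $\lambda$ with denominator $q$, and that $n\ge q^{2N^2}$. Then, over every field, there is an algebra of global dimension at most two with $r_k$ relations of weight $k$ for each $k$, and with the Hilbert series $1/p(t)$.
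\end{inttheorem}

The case $q=1$ is the monomial construction with $\dim X=\lambda$. For $q>1$, one would like to use a subspace $X$ of fractional dimension. We observe that the exactness of a Koszul complex can be tested on any one non-zero module. We then build a module whose dimension is multiplied, in its first few weights, by exactly $\lambda$ at each step, and we choose the relations among the tensors that annihilate it. The auxiliary spaces that make a fractional ratio possible resemble those of finitely correlated states \cite{FNW92}.

Three questions are left open. We do not treat small values of $n$. For relations of several weights, we do not settle the case where the positive roots of $p$ are very close to each other (see Corollary~\ref{cor:gap}). Finally, we do not prove that the generic algebra is finite-dimensional for $r>\rho(n,N)$; for results of that kind when $N=2$, see \cite{Anick87,IS11}.

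\subsection*{Layout.}
Section~\ref{sec:recoll} collects the facts we need about strongly free relations and generic algebras. Section~\ref{sec:criterion} contains the criterion of exactness. In Section~\ref{sec:modules}, we construct the modules and the relations, subject to finitely many numerical inequalities. These inequalities are solved in Section~\ref{sec:existence}. In Section~\ref{sec:generic}, we determine the generic $N$-Koszul algebras.

\subsection*{Conventions.}
The ground field $\KK$ is arbitrary, and $N\ge2$ unless stated otherwise. The space of generators $V$ has dimension $n$ and weight one. Modules are graded by weight, bounded below, and have finite-dimensional components. They are right modules unless we say otherwise. We write $h_M(t)=\sum_j\dim(M_j)\,t^j$ for the Hilbert series.

\section{Recollections}\label{sec:recoll}

The material of this section is standard; see \cite{Anick82,Berger01,PP05}.

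\subsection{Strongly free relations}

A \emph{presentation of type} $(n;r_2,\ldots,r_N)$ is a space $R=R_2\oplus\cdots\oplus R_N$, where $R_k\subset V^{\otimes k}$ has dimension $r_k$. It defines the algebra $A=T(V)/(R)$ and the polynomial $p(t)$ of the introduction.

For a $T(V)$-module $M$ and $k\ge1$, consider the map
$$
\partial\colon M\otimes V^{\otimes k}\to M\otimes V,\qquad
u\otimes x_1\cdots x_k\mapsto (u\,x_1\cdots x_{k-1})\otimes x_k .
$$
If $M$ is an $A$-module, this map and the action of $V$ form a complex
$$
P(M):\qquad 0\to M\otimes R\xrightarrow{\ \partial\ }M\otimes V\to M\to0
$$
in homological degrees $2,1,0$. We have $P(M)=M\otimes_AP(A)$. The complex $P(A)$ consists of free left modules, and its homology is $\KK$ in degree $0$ and zero in degree $1$. Taking Euler characteristics gives
\begin{equation}\label{eq:euler}
p(t)\,h_A(t)=1+h_{H_2(P(A))}(t).
\end{equation}

\begin{definition}
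The presentation is \emph{strongly free} if $H_2(P(A))=0$.
\end{definition}

By \eqref{eq:euler}, this is equivalent to $h_A=1/p$. It is also equivalent to $R$ being a minimal space of relations and $A$ having global dimension at most two. If all the relations have the same weight, minimality is automatic.

\begin{lemma}\label{lem:necessary}
If a presentation with $R\neq0$ is strongly free, then $p$ has a positive root. For $r$ relations of weight $N$, this forces $r\le\rho(n,N)$.
\end{lemma}

\begin{proof}
The series $1/p$ has non-negative coefficients and a finite radius of convergence. By Pringsheim's theorem, it has a pole at a positive real point $1/\lambda$. In the homogeneous case, this gives $r=\lambda^{N-1}(n-\lambda)$. The function $x^{N-1}(n-x)$ increases on $[0,n-n/N]$ and decreases afterwards, and its maximum for $x\ge0$ is $\rho(n,N)$.
\end{proof}

\subsection{$N$-Koszul algebras}

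Suppose that $R\subset V^{\otimes N}$ has dimension $r$. The algebra $A$ is \emph{$N$-Koszul} if, for all $i$, the spaces $\Tor^A_{2i}(\KK,\KK)$ and $\Tor^A_{2i+1}(\KK,\KK)$ are concentrated in weights $iN$ and $iN+1$ respectively. This is equivalent to the exactness of Berger's Koszul complex. In particular, $A$ is $N$-Koszul if it has global dimension at most two.

If $A$ is $N$-Koszul, then $\Tor^A_3(\KK,\KK)=(R\otimes V)\cap(V\otimes R)$. Writing $w$ for the dimension of this space, we have
\begin{equation}\label{eq:NKoszul}
h_A(t)^{-1}=1-nt+rt^N-wt^{N+1}+O(t^{2N}).
\end{equation}

\subsection{Generic algebras}

An algebra of a given type is \emph{generic} if the coefficients of some homogeneous basis of $R$ are algebraically independent over the prime field. The rank of a matrix cannot increase under specialisation. Hence, in each weight, the generic algebra has the smallest dimension among the algebras of its type over fields of the same characteristic.

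\begin{lemma}\label{lem:generic}
If some presentation of a given type is strongly free, then so is the generic presentation of that type in the same characteristic.
\end{lemma}

\begin{proof}
For the generic algebra $A$, we have $h_A\le1/p$ coefficientwise. If $H_2(P(A))$ were non-zero, then by \eqref{eq:euler} the first non-zero coefficient of $h_A-1/p$ would be positive.
\end{proof}

\section{Testing a complex on one module}\label{sec:criterion}

The following criterion is elementary. For a different use of one auxiliary module to prove the Koszul property, see \cite[Theorem~4]{Pol95}.

\begin{proposition}\label{prop:criterion}
Let $A$ be a connected graded algebra. Let $\cdots\to P_1\to P_0\to0$ be a complex of free left $A$-modules with $H_0(P)=\KK$ and $H_1(P)=0$. Then $P$ is a resolution of $\KK$ if and only if there is a module $M\ne0$ such that $H_i(M\otimes_AP)=0$ for all $i\ge2$.
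\end{proposition}

\begin{proof}
If $P$ is a resolution, we may take $M=A$. Conversely, suppose that $M$ is given. By adding free summands in degrees at least $3$, we can enlarge $P$ to a resolution of $\KK$. Therefore $\Tor_2^A(M,\KK)$ is a quotient of $H_2(M\otimes_AP)=0$. It follows that $M$ has a free resolution $0\to F_1\to F_0\to M\to0$.

Tensoring this resolution with $P$ gives a short exact sequence of complexes, and hence exact sequences
$$
F_1\otimes_AH_i(P)\to F_0\otimes_AH_i(P)\to H_i(M\otimes_AP).
$$
Thus $M\otimes_AH_i(P)=0$ for $i\ge2$. This tensor product maps onto $(M\otimes_A\KK)\otimes(\KK\otimes_AH_i(P))$. By the graded Nakayama lemma, $M\otimes_A\KK\neq0$, and so $H_i(P)=0$.
\end{proof}

The proposition applies to Berger's Koszul complex, and to the complex $P(A)$. We use the latter case.

\begin{corollary}\label{cor:criterion}
A presentation is strongly free if and only if there is a $T(V)$-module $M\neq0$, annihilated by $R$, for which $\partial\colon M\otimes R\to M\otimes V$ is injective.
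\end{corollary}

\section{Modules with a fractional ratio of growth}\label{sec:modules}

In this section, we construct finitely many $T(V)$-modules whose positive parts are direct sums of shifted copies of those same modules. This property reduces the injectivity required in Corollary~\ref{cor:criterion} to the weights at most $N$.

\subsection{Profiles}

\begin{definition}
A \emph{profile} consists of integers $L,a\ge0$, integers $b_0,\ldots,b_L\ge1$ and integers $e_0,\ldots,e_L\ge0$, such that $b_0$ divides $a$. For $0\le m\le L$, we put
$$
m^+=\min(m+1,L),\qquad d_m=e_mb_{m^+},\qquad v_m=d_m/b_m .
$$
The profile \emph{fits} if $a+\sum_{m}b_md_m\le n$.
\end{definition}

Fix a profile that fits. Choose vector spaces $B_m$, $E_m$ and $E$ of dimensions $b_m$, $e_m$ and $a/b_0$. We can then decompose the space of generators as
$$
V=X\oplus S_0\oplus\cdots\oplus S_L\oplus Y,\qquad
X=E\otimes B_0,\qquad S_m=\Hom(B_m,E_m\otimes B_{m^+}).
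$$
Define graded spaces $M^{(0)},\ldots,M^{(L)}$, zero in negative weights, by the recursion
\begin{equation}\label{eq:modules}
M^{(m)}_0=B_m,\qquad
M^{(m)}_{j+1}=\bigl(B_m\otimes E\otimes M^{(0)}_j\bigr)\oplus\bigl(E_m\otimes M^{(m^+)}_j\bigr)\quad(j\ge0).
\end{equation}
We let $V$ act on an element $u\in B_m$ by
$$
u\cdot x=(u\otimes x,\,0)\ \text{ for }x\in X,\qquad
u\cdot s=(0,\,s(u))\ \text{ for }s\in S_m ,
$$
and we let $Y$ and the spaces $S_l$ with $l\ne m$ act on $B_m$ by zero. On $M^{(m)}_{j+1}$, the action is defined by induction on $j$, through the last tensor factor of each summand in \eqref{eq:modules}.

Thus each $M^{(m)}$ is a $T(V)$-module, and \eqref{eq:modules} decomposes its positive part into a direct sum of submodules. The generators in $X$ act on all the spaces $B_m$, while those in $S_m$ act on $B_m$ alone. The ratio $\dim M^{(m)}_1/\dim M^{(m)}_0$ is $a+v_m$, which need not be an integer.

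\begin{lemma}\label{lem:generated}
The module $M^{(m)}$ is generated by $B_m$. A tensor $f\in V^{\otimes k}$ that annihilates all the spaces $B_m$ annihilates all the modules $M^{(m)}$.
\end{lemma}

\begin{proof}
The map $B_m\otimes X\to B_m\otimes E\otimes B_0$ is bijective, and the evaluation $B_m\otimes S_m\to E_m\otimes B_{m^+}$ is surjective. Hence $B_m\cdot V=M^{(m)}_1$. Both statements now follow from \eqref{eq:modules} by induction on the weight.
\end{proof}

\subsection{Constructing the relations}

For $k\ge1$, let $Z_k(m)$ be the kernel of the action $M^{(m)}_{k-1}\otimes V\to M^{(m)}_k$. For $k\ge2$, formula \eqref{eq:modules} gives
\begin{equation}\label{eq:cycles}
Z_k(m)=\bigl(B_m\otimes E\otimes Z_{k-1}(0)\bigr)\oplus\bigl(E_m\otimes Z_{k-1}(m^+)\bigr).
\end{equation}
The next lemma says that the components of a relation in the second summand can be prescribed arbitrarily, and independently for different values of $m$.

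\begin{lemma}\label{lem:lift}
Let $k\ge2$. Suppose that we are given an element $z\in E\otimes Z_{k-1}(0)$, and linear maps $\varphi_m\colon B_m\to E_m\otimes Z_{k-1}(m^+)$ for $0\le m\le L$. Then there is a tensor $f\in V^{\otimes k}$ such that
$$
\partial(u\otimes f)=(u\otimes z,\ \varphi_m(u))\qquad\text{for all }m\text{ and all }u\in B_m .
$$
This tensor annihilates all the modules $M^{(m)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generated}, the map $\partial\colon B_l\otimes V^{\otimes(k-1)}\to M^{(l)}_{k-2}\otimes V$ is surjective for each $l$. We can therefore lift $z$ along $\id\otimes\partial$ to an element
$$
f_X\in E\otimes B_0\otimes V^{\otimes(k-1)}=X\otimes V^{\otimes(k-1)} .
$$
In the same way, we lift each $\varphi_m$ to an element
$$
f_m\in\Hom\bigl(B_m,\,E_m\otimes B_{m^+}\otimes V^{\otimes(k-1)}\bigr)=S_m\otimes V^{\otimes(k-1)} .
$$
Let $u\in B_m$. By the definition of the action, $\partial(u\otimes f_X)=(u\otimes z,0)$ and $\partial(u\otimes f_m)=(0,\varphi_m(u))$. For $l\ne m$ we have $\partial(u\otimes f_l)=0$, because the first tensor factor of $f_l$ annihilates $u$. Hence $f=f_X+f_0+\cdots+f_L$ satisfies the stated formula.

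By \eqref{eq:cycles}, the element $\partial(u\otimes f)$ lies in $Z_k(m)$, which means that $u\cdot f=0$. The last statement follows from Lemma~\ref{lem:generated}.
\end{proof}

Given a type $(n;r_2,\ldots,r_N)$ and a profile, define rational numbers $\sigma_k(m)$ by
\begin{equation}\label{eq:sigma}
\sigma_1(m)=n-a-v_m,\qquad
\sigma_k(m)=a\,\sigma_{k-1}(0)+v_m\,\sigma_{k-1}(m^+)-r_k\quad(2\le k\le N).
\end{equation}
The products $b_m\sigma_k(m)$ are integers. This follows by induction on $k$, since $b_0$ divides $a$ and $b_mv_m=e_mb_{m^+}$.

\begin{theorem}\label{thm:profile}
Suppose that there is a profile that fits, and that satisfies $\sigma_k(m)\ge0$ for $2\le k\le N$ and $0\le m\le L$. Then there is a strongly free presentation of type $(n;r_2,\ldots,r_N)$.
\end{theorem}

\begin{proof}
We choose $R_2,\ldots,R_N$ in turn, so that they annihilate all the modules $M^{(m)}$. Once $R_2,\ldots,R_k$ have been chosen, $\partial$ restricts to maps
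$$
\partial_k^{(m)}\colon\bigoplus_{j=2}^kM^{(m)}_{k-j}\otimes R_j\to Z_k(m).
$$
We shall arrange that each $\partial_k^{(m)}$ is injective, with a cokernel $C_k(m)$ of dimension $b_m\sigma_k(m)$. For $k=1$, the source is zero. By Lemma~\ref{lem:generated}, the target has dimension $b_mn-b_ma-d_m=b_m\sigma_1(m)$, as required.

Let $k\ge2$, and suppose that $R_j$ has been chosen for $j<k$. The summands with $j<k$ only involve the positive part of $M^{(m)}$. By \eqref{eq:modules} and \eqref{eq:cycles}, the map $\partial$ acts on their sum as
$$
\bigl(\id_{B_m\otimes E}\otimes\partial^{(0)}_{k-1}\bigr)\oplus\bigl(\id_{E_m}\otimes\partial^{(m^+)}_{k-1}\bigr).
$$
This map is injective, and its cokernel in $Z_k(m)$ is
$$
D(m)=\bigl(B_m\otimes E\otimes C_{k-1}(0)\bigr)\oplus\bigl(E_m\otimes C_{k-1}(m^+)\bigr).
$$
The dimensions of the spaces that appear here are
$$
\dim E\otimes C_{k-1}(0)=a\,\sigma_{k-1}(0),\qquad
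\dim E_m\otimes C_{k-1}(m^+)=b_mv_m\,\sigma_{k-1}(m^+).
$$

Take a space $G=G'\oplus G''$ of dimension $r_k$, with $\dim G'=\min(r_k,\,a\sigma_{k-1}(0))$. If $G''\neq0$, then the inequality $\sigma_k(m)\ge0$ says that $\dim G''\le v_m\sigma_{k-1}(m^+)$. So in all cases we can choose injections
$$
G'\to E\otimes C_{k-1}(0),\qquad\text{and}\qquad
B_m\otimes G''\to E_m\otimes C_{k-1}(m^+)\ \text{ for each }m .
$$
Lift them to maps with values in $E\otimes Z_{k-1}(0)$ and in $E_m\otimes Z_{k-1}(m^+)$. Apply Lemma~\ref{lem:lift} to each element of a basis of $G'$, with all $\varphi_m=0$, and to each element of a basis of $G''$, with $z=0$. We obtain a linear map $G\to V^{\otimes k}$ whose image $R_k$ annihilates all the modules.

For every $m$, the resulting map $B_m\otimes G\to D(m)$ is the direct sum of two injections. It follows that $\dim R_k=r_k$ and that $\partial_k^{(m)}$ is injective. Its cokernel has dimension $\dim D(m)-b_mr_k=b_m\sigma_k(m)$. This completes the construction of $R$.

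The maps $\partial\colon M^{(m)}\otimes R\to M^{(m)}\otimes V$ are now injective in all weights at most $N$. In a weight $j>N$, such a map only involves the positive part of $M^{(m)}$. By \eqref{eq:modules}, it is then a direct sum of copies of the maps of weight $j-1$ for $M^{(0)}$ and $M^{(m^+)}$. By induction, it is injective in every weight. We conclude by applying Corollary~\ref{cor:criterion} to $M^{(0)}$.
\end{proof}

\section{Existence of strongly free relations}\label{sec:existence}

We now choose a profile for which $a+v_m$ equals $\lambda$ for the first $N-1$ values of $m$, and is slightly larger afterwards.

\begin{theorem}\label{thm:existence}
Let $(n;r_2,\ldots,r_N)$ be a type. Suppose that $p(1/\lambda)\le0$ for a positive rational number $\lambda$ with denominator $q$, and that $n\ge q^{2N^2}$. Then there is a strongly free presentation of this type over every field.
\end{theorem}

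\begin{proof}
Put $\tau_1=n-\lambda$ and $\tau_k=\lambda\tau_{k-1}-r_k$ for $2\le k\le N$. Then
$$
\tau_k=-\lambda^k\Bigl(1-\frac n\lambda+\sum_{j=2}^k\frac{r_j}{\lambda^j}\Bigr)\ge-\lambda^kp(1/\lambda)\ge0 .
$$

\smallskip\noindent\emph{Reduction.}
If $\lambda$ is an integer, take $L=0$, $a=\lambda$, $b_0=1$ and $e_0=0$. This profile fits, and $\sigma_k(0)=\tau_k$, so Theorem~\ref{thm:profile} applies.

Next, suppose that $\lambda\ge n-n/N+1$, and put $\ell=\lfloor\lambda\rfloor\ge n-n/N$. The function $x^{N-1}(n-x)$ decreases between $\ell$ and $\lambda$. Therefore
$$
\sum_kr_k\ell^{1-k}\le(\lambda/\ell)^{N-1}\sum_kr_k\lambda^{1-k}\le(\lambda/\ell)^{N-1}(n-\lambda)\le n-\ell .
$$
This says that $p(1/\ell)\le0$, and we are in the previous case. From now on, we assume that $q\ge2$ and that $\tau_1>n/N-1$.

\smallskip\noindent\emph{The profile.}
Put $c=q^{N-1}$, and write $\lambda=a+\mu$, where $a\ge0$ is a multiple of $c$ and $0<\mu<c$. The number $\mu$ has denominator $q$. Take $L=N$ and
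$$
b_m=c\mu^m\ \ (0\le m\le N-1),\qquad b_N=1,\qquad e_m=\lceil b_m\mu\rceil/b_{m^+}\ \ (0\le m\le N).
$$
The numbers $b_m$ are positive integers. We have $e_m=1$ for $m\le N-2$, and $b_{m^+}=1$ for $m\ge N-1$. So the numbers $e_m$ are integers too, and $d_m=\lceil b_m\mu\rceil$.

Put $\eta_m=v_m-\mu$. The numbers $b_{N-1}\mu$ and $b_N\mu$ have denominator exactly $q$. Hence
\begin{equation}\label{eq:eta}
\eta_m=0\quad\text{for }m\le N-2,\qquad\qquad
\frac1q\le b_m\eta_m<1\quad\text{for }m=N-1,\,N .
\end{equation}

We have $b_m\le c^N$ and $d_m\le c^{N+1}$ for all $m$. Since $q^{2N^2}=q^{N+1}c^{2N+1}$ and $2^{N+1}\ge N(N+2)$, we get
$$
\tau_1>n/N-1\ge(N+2)c^{2N+1}-1\ge(N+1)c^{2N+1}.
$$
In particular, $n-a>\tau_1>\sum_mb_md_m$, so the profile fits. As $q\le c$, we also have
\begin{equation}\label{eq:large}
\tau_1\ge q\,d_m\qquad\text{for all }m .
\end{equation}

\smallskip\noindent\emph{The inequalities.}
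Put $\varepsilon_k(m)=\sigma_k(m)-\tau_k$. By \eqref{eq:sigma},
$$
\varepsilon_1(m)=-\eta_m,\qquad
\varepsilon_k(m)=a\,\varepsilon_{k-1}(0)+v_m\,\varepsilon_{k-1}(m^+)+\eta_m\tau_{k-1}.
$$
We check that $\sigma_k(m)\ge0$ for $2\le k\le N$ in three cases.

Suppose first that $m+k\le N-1$. By \eqref{eq:eta} and induction on $k\ge1$, we have $\varepsilon_k(m)=0$, and so $\sigma_k(m)=\tau_k\ge0$. In particular, $\varepsilon_{k-1}(0)=0$ whenever $2\le k\le N$. The recursion therefore simplifies, for all $m$, to
\begin{equation}\label{eq:epsilon}
\varepsilon_k(m)=v_m\,\varepsilon_{k-1}(m^+)+\eta_m\tau_{k-1}\qquad(2\le k\le N).
\end{equation}

Suppose next that $m+k=N$. As long as $m\le N-2$, we have $\eta_m=0$ and $b_mv_m=b_{m+1}$. Applying \eqref{eq:epsilon} repeatedly, and then \eqref{eq:eta}, we find
$$
b_m\varepsilon_k(m)=b_{m+1}\varepsilon_{k-1}(m+1)=\cdots=b_{N-1}\varepsilon_1(N-1)=-b_{N-1}\eta_{N-1}>-1 .
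$$
Thus $b_m\sigma_k(m)>b_m\tau_k-1\ge-1$. Since $b_m\sigma_k(m)$ is an integer, it is non-negative.

Suppose finally that $m+k>N$. We show by induction on $k\ge2$ that $\varepsilon_k(m)\ge0$. If $k=2$, then $m\ge N-1$ and $m^+=N$. By \eqref{eq:eta}, \eqref{eq:large} and \eqref{eq:epsilon},
$$
\varepsilon_2(m)=\eta_m\tau_1-v_m\eta_N\ge\frac{\tau_1}{q\,b_m}-\frac{d_m}{b_m}\ge0 .
$$
If $k\ge3$, then $m^++(k-1)>N$, and both terms on the right of \eqref{eq:epsilon} are non-negative.

The theorem now follows from Theorem~\ref{thm:profile}.
\end{proof}

\begin{corollary}\label{cor:gap}
If $p$ has positive roots $t_1<t_2$ with $t_1^{-1}-t_2^{-1}\ge2\,n^{-1/(2N^2)}$, then there is a strongly free presentation of the corresponding type over every field.
\end{corollary}

\begin{proof}
The polynomial $p$ is convex for $t>0$, so it is non-positive on $[t_1,t_2]$. Put $q=\lfloor n^{1/(2N^2)}\rfloor$. The interval $[t_2^{-1},t_1^{-1}]$ has length at least $1/q$, and hence contains a rational number whose denominator divides $q$.
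\end{proof}

The bound on $n$ in Theorem~\ref{thm:existence} is crude, and Theorem~\ref{thm:profile} can apply much earlier.

\begin{example}\label{ex:298}
Take $N=3$, $n=298$, $r_2=0$ and $r_3=\lfloor\rho(298,3)\rfloor=3\,920\,532$. For $\lambda=198+\frac23$, the profile constructed above has
$$
a=198,\qquad (b_m)=(9,6,4,1),\qquad (d_m)=(6,4,3,1).
$$
It fits, because $198+91\le298$. The numbers $\sigma_2(m)$ are positive, and the numbers $\sigma_3(m)$ are $\frac19$, $\frac{11}2$, $\frac{6677}4$ and $6611$. So this type is realised by an algebra of global dimension two. By \cite{Blackburn15}, a set of cubic words without overlaps in $298$ letters has at most $199^2\cdot99=3\,920\,499$ elements.
\end{example}

\section{Generic $N$-Koszul algebras}\label{sec:generic}

In this section $N\ge3$, and all the relations have weight $N$. For $r=n^N$, the algebra is $T(V)/(V^{\otimes N})$, which is $N$-Koszul \cite{Berger01}. We first show that, apart from this case, the range $r\ge3n^2/4$ of the quadratic theory has no counterpart.

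\begin{proposition}\label{prop:onlytwo}
Let $n\ge10$ and $0<r<n^N$. If the generic algebra $A$ with $n$ generators and $r$ relations of weight $N$ is $N$-Koszul, then it has global dimension two.
\end{proposition}

\begin{proof}
We begin with a special space of relations. Put $l=\lfloor n/2\rfloor$, and let $V'\subset V$ have a basis $x_1,\ldots,x_l,y_1,\ldots,y_l$. Let $Q\subset V'\otimes V'$ be spanned by the $2l^2$ tensors $x_iy_j$ and $x_ix_j-y_iy_j$. In $T(V')/(Q)$, we have
$$
x_ix_jx_k=x_iy_jy_k=0,\qquad y_iy_jy_k=x_ix_jy_k=0,\qquad
y_ix_jx_k=y_iy_jy_k,\qquad y_iy_jx_k=x_ix_jx_k .
$$
Every other cubic word contains some $x_iy_j$. So the spaces $Q\otimes V'$ and $V'\otimes Q$, each of dimension $4l^3$, span $(V')^{\otimes3}$, and their intersection is zero.

It follows that the space $R^\circ=Q\otimes V^{\otimes(N-2)}$ satisfies $(R^\circ\otimes V)\cap(V\otimes R^\circ)=0$. Its dimension is $\theta n^N$, where $\theta=2l^2/n^2\ge2/5$. Dually, the annihilator of $R^\circ$ has dimension $(1-\theta)n^N$, and it defines an algebra that vanishes in weight $N+1$.

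Now put $\alpha_j=\dim A_j$ and $\xi=r/n^N$, and let $w$ be as in \eqref{eq:NKoszul}. We have $\alpha_N=(1-\xi)n^N$ and $\alpha_{N+1}=n\alpha_N-rn+w$. If $\xi\le\theta$, comparison of $A$ with the algebra defined by a subspace of $R^\circ$ shows that $w=0$. Then $\Tor^A_3(\KK,\KK)=0$, and we are done.

Suppose that $\xi>\theta$. Since $N+2<2N$, formula \eqref{eq:NKoszul} gives
$$
0\le\alpha_{N+2}=n\alpha_{N+1}-rn^2+wn=2n\alpha_{N+1}-n^2\alpha_N .
$$
Hence $\alpha_{N+1}\ge\frac12(1-\xi)n^{N+1}>0$. On the other hand, $A$ is generic, so we may compare it with algebras whose relations contain $R^\circ$ or its annihilator. If $\xi\ge1-\theta$, this gives $\alpha_{N+1}=0$. If $\theta<\xi<1-\theta$, it gives
$$
\alpha_{N+1}\le(1-2\theta)\,n^{N+1}\le\tfrac12\theta\, n^{N+1}<\tfrac12(1-\xi)\,n^{N+1}.
$$
Both conclusions contradict the lower bound.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N\ge3$, $n\ge N^{2N^2}$ and $0<r<n^N$. In any characteristic, the following are equivalent.
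\begin{enumerate}
\item We have $r\le\rho(n,N)$.
\item Over every field, there is an algebra of global dimension two with $n$ generators and $r$ linearly independent relations of weight $N$.
\item The generic algebra of this type has the Hilbert series $(1-nt+rt^N)^{-1}$.
\item The generic algebra of this type is $N$-Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and put $\lambda=n-n/N$. Its denominator divides $N$, and $p(1/\lambda)=\lambda^{-N}(r-\rho(n,N))\le0$. So (2) follows from Theorem~\ref{thm:existence}. By Lemma~\ref{lem:generic}, (2) implies (3). If (3) holds, the generic algebra has global dimension two, which gives (4). Finally, (4) implies (1) by Proposition~\ref{prop:onlytwo} and Lemma~\ref{lem:necessary}.
\end{proof}

\begin{remark}
Under the conditions of the theorem, the results of \cite{HeLu05,DV13} describe the homotopy theory of the generic algebra completely. Its minimal model is the free algebra on $V$ in degree $0$ and $R$ in degree $1$, with the differential given by the inclusion $R\subset V^{\otimes N}$. The augmentation ideal of its Yoneda $A_\infty$-algebra is $V^*\oplus R^*$. The only non-zero operation on it is the restriction map $\mu_N\colon(V^*)^{\otimes N}\to R^*$.
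\end{remark}

\begin{remark}
These algebras need not be degenerable to monomial algebras of the same type. Let $N=3$, let $n\ge3^{18}$ be prime to $3$, and let $A$ have global dimension two and $\lfloor\rho(n,3)\rfloor$ cubic relations. Suppose that $A$ had a Gr\"obner basis of weight $3$, for some basis of $V$ and some admissible ordering. The leading words would define an algebra with the same Hilbert series, so they would be strongly free, and they would have no overlaps \cite{Anick82}. By \cite{Blackburn15}, there would be at most $\ell^2(n-\ell)$ of them, where $\ell$ is the integer nearest to $2n/3$. This is impossible, because $\ell^2(n-\ell)=\rho(n,3)-n/9\pm1/27$. Thus, near the threshold, no Gr\"obner basis of weight $3$ can detect the $3$-Koszul property of the generic algebra.
\end{remark}

\end{document}
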